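\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\M}{{\mathfrak{M}}}

\begin{document}

\title[Tensor products with the Barnes lattice]
{Tensor products with the Barnes lattice and an even unimodular
lattice of dimension 144 and minimum 12.}
\author{Claude}
\date{Autonomous unpublished manuscript}

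\begin{abstract}
We extend the theorem of Coulangeon and Nebe on the tensor product of the
Barnes lattice and the Leech lattice to Hermitian lattices of any minimum,
and prove a stronger, optimal bound for quaternionic lattices. This gives an
even unimodular lattice of dimension $144$ and minimum $12$.
\end{abstract}

\maketitle

\section{Introduction}

Nebe's extremal lattice of dimension $72$ \cite{dim72} is a tensor product
$P_b\otimes P$ over $\Z[\alpha]$, $\alpha=\frac{1+\sqrt{-7}}{2}$, where $P_b$
is the Barnes lattice of rank $3$ and $P$ is one of the nine Hermitian
structures on the Leech lattice. The main theorem of Coulangeon and Nebe
\cite{CN} says that each of these nine tensor products has Hermitian minimum
$3$ or $4$, and that its vectors of norm $3$ correspond to the embeddings of
$P_b$ into $P$. A computation then shows that for exactly one structure there
is no such embedding. So tensoring with $P_b$ doubles the minimum in passing
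from $E_8$ to the Leech lattice, and again in passing from the Leech lattice
to dimension $72$. Here we generalise their theorem to second factors of
arbitrary rank and minimum, and show that the minimum doubles once more for
extremal lattices of dimension $48$. This time the offending sublattices are
excluded by an algebraic identity, and no search is needed.

Recall that a Euclidean lattice $L$ of dimension $\ell$ is \textit{even} if
$x\cdot x\in2\Z$ for all $x\in L$, and \textit{unimodular} if it equals its
dual. We write $\min(L)$ for the least value of $x\cdot x$ on
$L\setminus\{0\}$. An even unimodular lattice satisfies
$\min(L)\le2+2\lfloor\ell/24\rfloor$ and is \textit{extremal} in the case of
equality. For a Hermitian lattice $P$ we work with the \textit{Hermitian
minimum} $\mu(P)$, which is half the minimum of the underlying Euclidean
lattice.

The product $P_b\otimes P$ is an instance of Turyn's construction, see
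\cite{LM}, \cite{Queb}, \cite{Griess}. For even $P$ with $\mu(P)=m$, the
usual estimate for this construction reads
$$\lceil 3m/2\rceil\le\mu(P_b\otimes P)\le2m.$$
We show that for every $m\ge2$ the vectors attaining the lower bound are
counted by the embeddings into $P$ of one explicit lattice $B_m$ of rank $3$
(Theorem \ref{count}). For $m=2$ this is the Barnes lattice, and one recovers
the theorem of \cite{CN}. Our main result (Theorem \ref{main}) is that for odd
$m$ there is no such embedding if the action of $\Z[\alpha]$ extends to the
maximal order of the definite quaternion algebra of discriminant $3$. For
these lattices
$$\mu(P_b\otimes P)\ge3\lceil m/2\rceil\qquad(m\ge2),$$
and this is optimal for every $m$. For $m=3$ it meets the upper bound.

The extremal lattices $P_{48p}$ and $P_{48n}$ admit such a structure. We thus
obtain even unimodular lattices of dimension $144$ and minimum $12$. They are
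not extremal, as the upper bound in this dimension is $14$. To our knowledge,
however, no even unimodular lattice of minimum $12$ was known in any dimension
$\le144$. The estimate above gives only $10$. By Siegel's formula an even
unimodular lattice of dimension $144$ has on average about $1.5\cdot10^5$
vectors of norm $10$, and the averaging argument of Conway and Thompson (see
\cite[Chapter II, \S9]{MH}) first yields minimum $12$ in dimension $176$. The
new lattices have center density $3^{72}\approx2^{114.12}$, and we have not
found a denser packing of dimension $144$ in the literature. For comparison,
Shioda's Mordell--Weil lattice of dimension $140$ has center density about
$2^{113.3}$ (\cite{Shioda}, \cite[Table 4]{Chen}), and Craig's lattice of
dimension $150$ about $2^{113.1}$ (\cite[Table 1.3]{CS}).

Since \cite{CN}, Nebe and Parker \cite{NP} have shown by computer that Turyn's
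construction produces no further extremal lattice from the Leech lattice, and
Sakamoto \cite{Sak} has found extremal Hermitian tensor products of dimension
$88$. Both \cite{CN} and \cite{Sak} rest on Coulangeon's bound \cite{coul} in
terms of minimal discriminants, combined with machine computations. We use
instead that the minimal vectors of $P_b$ turn a short tensor into $21$
vectors of $P$, whose norms are integers.

Section \ref{prelim} fixes the notation and introduces these $21$ vectors.
They are used in Section \ref{herm} to describe the shortest possible tensors.
Section \ref{quat} contains the bound for quaternionic lattices, its
application to dimension $144$, and the proof of optimality. There we also
show that the quaternionic hypothesis cannot be dropped, even for $P_{48n}$.

\section{Preliminaries on Hermitian lattices}\label{prelim}

Let $\alpha^2-\alpha+2=0$ and $\beta:=\overline\alpha=1-\alpha$, so that
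$\alpha\beta=2$ and $\sqrt{-7}=\alpha-\beta$. A \textit{Hermitian lattice} is
a non-zero free $\Z[\alpha]$-module $P$ of finite rank with a positive
definite Hermitian form $h:P\times P\to\Q[\alpha]$, linear in the first
argument. We put
$$Q(v):=h(v,v),\qquad v\cdot w:=\Tr_{\Q[\alpha]/\Q}h(v,w),\qquad
\mu(P):=\min_{0\ne v\in P}Q(v).$$
From now on the \textit{norm} of $v$ is $Q(v)$. One has
$$Q(v+w)=Q(v)+Q(w)+v\cdot w,\qquad Q(\alpha v)=Q(\beta v)=2Q(v),$$
and $\alpha v\cdot w=v\cdot\beta w$. Since $\alpha+\beta=1$, one also has
$\alpha P\cap\beta P=2P$. We call $P$ \textit{even} if its \textit{trace
lattice} $(P,\cdot)$ is even, that is, if $Q(P)\subset\Z$.

Conversely, let a Euclidean lattice have an endomorphism $\alpha$ whose adjoint
$\beta$ satisfies $\alpha+\beta=1$ and $\alpha\beta=2$. Then it is the trace
lattice of a unique Hermitian lattice with this action of $\alpha$, and the
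form is
\begin{equation}\label{recover}
h(v,w)=\frac{t-\beta s}{\sqrt{-7}},\qquad
\text{where } s=v\cdot w,\ t=v\cdot\beta w .
\end{equation}
The \textit{representation number} $r(B,P)$ is the number of
$\Z[\alpha]$-linear isometric embeddings of a Hermitian lattice $B$ into $P$.

\subsection{The tensor product with the Barnes lattice.}

We use the coordinates of \cite[Section 2]{dim72}, in which
$$P_b=\{x\in\Z[\alpha]^3\mid x_1\equiv x_2\equiv x_3\bmod\beta,\ \
x_1+x_2+x_3\equiv0\bmod\alpha\}$$
and $h(x,y)=\frac12\sum x_i\overline{y_i}$. This lattice has index $8$ in
$\Z[\alpha]^3$, and the vectors $(\beta,\beta,0)$, $(0,\beta,\beta)$,
$(\alpha,\alpha,\alpha)$ form a basis. It equals its Hermitian dual, has
$\mu(P_b)=2$, and is isometric to
$\overline{P_b}:=\{\overline x\mid x\in P_b\}$.

Let $P$ be an even Hermitian lattice and $R:=P_b\otimes_{\Z[\alpha]}P$. Since
$P$ is free,
\begin{equation}\label{turyn}
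R=\{(v_1,v_2,v_3)\in P^3\mid v_1\equiv v_2\equiv v_3\bmod\beta P,\ \
v_1+v_2+v_3\in\alpha P\},
\end{equation}
with
\begin{equation}\label{norm}
Q(v_1,v_2,v_3)=\tfrac12\bigl(Q(v_1)+Q(v_2)+Q(v_3)\bigr).
\end{equation}
The lattice $R$ is even, because $Q(x\otimes v)=Q(x)Q(v)$ and
$(x\otimes v)\cdot(y\otimes w)=(h(x,y)v)\cdot w$ are integers. If $P$ has
$\Z$-rank $\ell$, then $R$ has index $2^{3\ell/2}$ in $P^3$, so the
determinants of the trace lattices satisfy
\begin{equation}\label{det}
\det R=(\det P)^3 .
\end{equation}
As $2P\subset\alpha P\cap\beta P$, the group $W$ of the $48$ signed
permutations of the three coordinates acts on $R$.

\begin{lemma}\label{vectors}
Let $m=\mu(P)$ and let $z=(v_1,v_2,v_3)\in R$ satisfy $0<Q(z)<2m$. Then for
$\{i,k,l\}=\{1,2,3\}$ and all choices of signs
$$v_i,\qquad \tfrac12\alpha(v_i\pm v_k),\qquad
\tfrac12(\beta v_l\pm v_i\pm v_k)$$
are non-zero vectors of $P$. In particular their norms are integers $\ge m$.
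\end{lemma}

\begin{proof}
Suppose that $v_1=0$. Then $v_2,v_3\in\beta P$. If both are non-zero, both have
norm $\ge2m$. If only one is non-zero, it lies in $\alpha P\cap\beta P=2P$ and
has norm $\ge4m$. In either case $Q(z)\ge2m$. By symmetry, a non-zero vector of
$R$ of norm $<2m$ has no zero coordinate.

Now consider the linear map
$$\rho(v_1,v_2,v_3):=\tfrac12\bigl(\alpha(v_2-v_3),\ \beta v_1+v_2+v_3,\
-\beta v_1+v_2+v_3\bigr).$$
The norms of its three coordinates add up to
$$\tfrac12Q(v_2-v_3)+Q(v_1)+\tfrac12Q(v_2+v_3)=Q(v_1)+Q(v_2)+Q(v_3),$$
so $\rho$ preserves the norm. The same formula sends the three basis vectors of
$P_b$ to $(1,-\alpha,1)$, $(0,\beta,\beta)$ and $(0,-\beta^2,-\beta)$, which
lie in $P_b$. Hence $\rho(R)\subset R$. Up to sign, every vector in the
statement is a coordinate of $z$ or of $\rho(gz)$ for some $g\in W$, and the
first paragraph applies.
\end{proof}

\section{Hermitian $\Z[\frac{1+\sqrt{-7}}{2}]$-lattices of arbitrary minimum.}
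\label{herm}

The module $\overline{P_b}$ contains the vectors $f_1=(2,0,0)$, $f_2=(0,2,0)$
and $f_3=(0,0,2)$. A Hermitian form on it is determined by its Gram matrix on
these three vectors.

\begin{definition}
For $m\ge2$ let $B_m$ be the module $\overline{P_b}$ with the Hermitian form
whose Gram matrix on $f_1,f_2,f_3$ is $G_m:=mI_3$ if $m$ is even, and
$$G_m:=\begin{pmatrix}m&0&0\\0&m&0\\0&0&m+1\end{pmatrix}
+\frac1{\sqrt{-7}}
\begin{pmatrix}0&1&1+\alpha\\-1&0&-\beta\\-1-\beta&\alpha&0\end{pmatrix}$$
if $m$ is odd.
\end{definition}

The matrix $G_m$ is diagonally dominant, hence positive definite. For even $m$
the lattice $B_m$ is isometric to $P_b$ with its form multiplied by $m/2$.

Because $P_b$ is unimodular, $\frac12\sum x_iy_i$ is a perfect bilinear pairing
of $P_b$ with $\overline{P_b}$. It identifies $R=P_b\otimes P$ with
$\Hom_{\Z[\alpha]}(\overline{P_b},P)$, in such a way that $(v_1,v_2,v_3)$ maps
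$f_i$ to $v_i$. Therefore
\begin{equation}\label{rep}
r(B_m,P)=\bigl|\{(v_1,v_2,v_3)\in R\mid (h(v_i,v_k))_{i,k}=G_m\}\bigr| .
\end{equation}
By \eqref{norm}, all vectors in this set have norm $\lceil3m/2\rceil$.

\begin{theorem}\label{count}
Let $P$ be an even Hermitian lattice with $\mu(P)=m$, and let
$R=P_b\otimes_{\Z[\alpha]}P$. Then $\lceil3m/2\rceil\le\mu(R)\le2m$. For
$m\ge2$ the number of vectors of norm $\lceil3m/2\rceil$ in $R$ is
$$r(B_m,P)\ \text{ if $m$ is even},\qquad
24\,r(B_m,P)\ \text{ if $m$ is odd}.$$
\end{theorem}

\begin{proof}
If $Q(v)=m$, then $(2v,0,0)\in R$ has norm $2m$. The lower bound follows from
\eqref{norm} and Lemma \ref{vectors}, since $R$ is even.

Let $m\ge2$ and let $z=(v_1,v_2,v_3)\in R$ have norm $\lceil3m/2\rceil$, which
is less than $2m$. Put $q_i:=Q(v_i)$, $s_{ik}:=v_i\cdot v_k$ and
$t_{ik}:=v_i\cdot\beta v_k$. From $\alpha+\beta=1$ we get
\begin{equation}\label{st}
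t_{ik}+t_{ki}=s_{ik}.
\end{equation}
By Lemma \ref{vectors}, for $\varepsilon,\eta\in\{\pm1\}$ the numbers $q_i$ and
\begin{gather}
\tfrac12(q_i+q_k+\varepsilon s_{ik}),\label{two}\\
\tfrac14(2q_l+q_i+q_k+\varepsilon t_{il}+\eta t_{kl}+\varepsilon\eta s_{ik})
\label{three}
\end{gather}
are integers $\ge m$.

\begin{itemize}
\item Let $m$ be even. Then $q_1=q_2=q_3=m$. By \eqref{two} all $s_{ik}$ with
$i\ne k$ vanish, and then by \eqref{three} so do all $t_{ik}$ with $i\ne k$. By
\eqref{recover} the Gram matrix of $v_1,v_2,v_3$ is $mI_3$, and \eqref{rep}
gives the claim.

\item Let $m$ be odd. Then $q_1+q_2+q_3=3m+1$, and after a permutation
$(q_1,q_2,q_3)=(m,m,m+1)$. By \eqref{two} we have $s_{12}=0$ and
$s_{13},s_{23}\in\{\pm1\}$. Change the signs of $v_1$ and $v_2$ so that
$s_{13}=s_{23}=1$. Now \eqref{three} with $l=1$ says that
$$\tfrac14(1+\varepsilon t_{21}+\eta t_{31}+\varepsilon\eta)$$
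is a non-negative integer. Taking $\eta=-\varepsilon$ gives $t_{21}=t_{31}$,
and taking $\eta=\varepsilon$ then gives $t_{21}=\pm1$. In the same way
$t_{12}=t_{32}=\pm1$. By \eqref{st} we have $t_{21}=-t_{12}$, so after
interchanging $v_1$ and $v_2$ if necessary, $t_{12}=1$. Using \eqref{st} again
we arrive at
\begin{equation}\label{normal}
(s_{12},t_{12})=(0,1),\quad (s_{13},t_{13})=(1,2),\quad
(s_{23},t_{23})=(1,0).
\end{equation}
By \eqref{recover} the Gram matrix is now $G_m$. Each step of the
normalisation was forced, up to a common sign of the three coordinates. So for
each $z$ there are exactly two $g\in W$ for which $gz$ lies in the set in
\eqref{rep}. Counting the pairs $(g,z)$ shows that the number of vectors $z$ is
$\frac{48}{2}\,r(B_m,P)$.\qedhere
\end{itemize}
\end{proof}

For a Hermitian Leech lattice, $m=2$ and $B_2\cong P_b$, so this contains the
main theorem of \cite{CN}. For odd $m$ we record a consequence that does not
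depend on the normalisation. Put
$$F(v,w):=(v\cdot w)(v\cdot\beta w).$$

\begin{cor}\label{invariant}
Let $m=\mu(P)\ge3$ be odd, and let $(v_1,v_2,v_3)\in R$ satisfy
$Q(v_1)=Q(v_2)=m$ and $Q(v_3)=m+1$. Then
$$(v_1\cdot v_3)^2=(v_2\cdot v_3)^2=1\qquad\text{and}\qquad
F(v_1,v_3)+F(v_2,v_3)=2.$$
\end{cor}

\begin{proof}
Both statements hold in the normal form \eqref{normal}, and both are unaffected
by sign changes and by interchanging $v_1$ and $v_2$.
\end{proof}

\section{Quaternionic lattices.}\label{quat}

Let $\M:=\Z[\omega]\oplus\Z[\omega]j$, where
\begin{equation}\label{rel}
\omega^2+\omega+1=0,\qquad j^2=-1,\qquad j\omega=\omega^{-1}j .
\end{equation}
This is a maximal order in the rational quaternion algebra ramified at $3$ and
$\infty$. Its reduced norm is $N(a+bj)=a\overline a+b\overline b$.

\begin{definition}
An \textit{$\M$-lattice} is an even Euclidean lattice $P$ together with two
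isometries $\omega,j\in\Aut(P)$ that satisfy \eqref{rel}.
\end{definition}

Put
\begin{equation}\label{beta}
\beta:=-(1+j)\omega,\qquad \alpha:=-\omega^{-1}(1-j).
\end{equation}
These two endomorphisms are adjoint to each other, and \eqref{rel} gives
$\alpha+\beta=1$ and $\alpha\beta=2$. In this way we regard every $\M$-lattice
as an even Hermitian lattice.

\begin{lemma}\label{twist}
Let $P$ be an $\M$-lattice and $R=P_b\otimes_{\Z[\alpha]}P$.
\begin{itemize}
\item[(a)] Applying $j$ to any two of the three coordinates maps $R$ to itself.
\item[(b)] For all $v,w\in P$ one has
$$F(v,w)+F(jv,jw)+F(v,jw)+F(jv,w)=(v\cdot w)^2+(v\cdot jw)^2 .$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{beta} we have $\beta P=(1+j)P=(j-1)P$. So $jv\equiv v\bmod\beta P$
for all $v\in P$, and $(jv_1,jv_2,v_3)$ satisfies the congruences in
\eqref{turyn} whenever $(v_1,v_2,v_3)\in R$. Since $v_1+v_2\in\beta P$, the sum
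of the coordinates changes by
$$(j-1)(v_1+v_2)\in(j-1)(j+1)P=2P\subset\alpha P .$$
The other two pairs of coordinates follow by symmetry.

(b) From \eqref{rel} we get
$$\beta+j^{-1}\beta j=-(1+j)(\omega+\omega^{-1})=1+j.$$
As $j$ is an isometry, it follows that
$$F(v,w)+F(jv,jw)=(v\cdot w)(v\cdot w+v\cdot jw).$$
Replace $w$ by $jw$ and use $F(jv,-w)=F(jv,w)$ to obtain
$$F(v,jw)+F(jv,w)=(v\cdot jw)(v\cdot jw-v\cdot w).$$
The claim is the sum of the last two equations.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be an $\M$-lattice with $\mu(P)=m\ge2$. Then
$$\mu(P_b\otimes_{\Z[\alpha]}P)\ge3\lceil m/2\rceil .$$
In particular, if $\mu(P)=3$, then $\mu(P_b\otimes_{\Z[\alpha]}P)=6$.
\end{theorem}

\begin{proof}
By Theorem \ref{count} it is enough to exclude, for odd $m$, a vector
$(v_1,v_2,v_3)\in R$ of norm $(3m+1)/2$. By Lemma \ref{vectors} we may assume
that its coordinates have norms $m,m,m+1$. By Lemma \ref{twist}(a) the four
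vectors
$$(v_1,v_2,v_3),\quad(jv_1,jv_2,v_3),\quad(jv_1,v_2,jv_3),\quad
(v_1,jv_2,jv_3)$$
lie in $R$, and Corollary \ref{invariant} applies to each of them. Its first
statement gives $(v_k\cdot v_3)^2=(v_k\cdot jv_3)^2=1$ for $k=1,2$. Adding its
second statement over the four vectors and using Lemma \ref{twist}(b), we find
\begin{align*}
8&=\sum_{k=1}^2\bigl(F(v_k,v_3)+F(jv_k,jv_3)+F(v_k,jv_3)+F(jv_k,v_3)\bigr)\\
&=\sum_{k=1}^2\bigl((v_k\cdot v_3)^2+(v_k\cdot jv_3)^2\bigr)=4,
\end{align*}
a contradiction.
\end{proof}

\begin{remark}
The following interpretation is not needed for the proofs. The lattice
$\M\otimes_{\Z[\alpha]}P_b$ is the Coxeter--Todd lattice. Its minimal vectors
span $63$ quaternionic lines, the root lines of the reflection group
$2\times U_3(3)$ (see \cite{Cohen}). With their orthogonal triples these form
the dual split Cayley hexagon of order $2$. A tensor of norm $(3m+1)/2$ would
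select exactly one line from each triple, as in a Kochen--Specker colouring.
Such a selection is a distance-$2$ ovoid, and this hexagon is known to have
none \cite[Theorem 1.1]{BI}.
\end{remark}

\subsection{An application to unimodular 144-dimensional lattices.}

Let $P_{48p}$ and $P_{48n}$ be the extremal even unimodular lattices of
dimension $48$ constructed in \cite{LS} and \cite{cycloquat}. Both have
minimum $6$. We quote the following from \cite{aut} (Sections 3.2 and 4.1 of
the arXiv version).

\medskip
{\bf Fact 1:}
\begin{itemize}
\item[(a)] $\Aut(P_{48p})\cong(\SL_2(23)\times S_3):2$ and
$\Aut(P_{48n})\cong(\SL_2(13)\circ\SL_2(5)).2^2$, where $\circ$ denotes the
central product. Both groups act irreducibly on $\Q^{48}$.
\item[(b)] The lattice $P_{48n}$ has automorphisms of order $3$ and of order
$7$ without non-zero fixed vectors.
\end{itemize}

\begin{lemma}\label{structure}
The lattices $P_{48p}$ and $P_{48n}$ can be made into $\M$-lattices.
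\end{lemma}

\begin{proof}
The central involutions of $\SL_2(23)$ and of $\SL_2(13)\circ\SL_2(5)$ are
central in the respective automorphism groups. By irreducibility they act as
$-1$.

For $P_{48p}$ let $\omega\in S_3$ have order $3$. It generates a normal
subgroup of $\Aut(P_{48p})$, so its fixed space is invariant and therefore
zero. Thus $\omega^2+\omega+1=0$. Let $j$ be the product of an element of order
$4$ in $\SL_2(23)$ and a transposition in $S_3$. Then \eqref{rel} holds.

For $P_{48n}$ let $\omega$ be an automorphism of order $3$ as in Fact 1(b).
Write $\omega=ab$ with $a\in\SL_2(13)$, $b\in\SL_2(5)$ and $a^3=b^3=1$. A
non-trivial irreducible character of $\SL_2(13)$ has degree at least $6$ and
takes a value in $\{-1,0,1,2\}$ on elements of order $3$. So if $a\ne1$, then
all three cube roots of unity are eigenvalues of $a$ on each eigenspace of $b$
in $\C^{48}$, and $ab$ has a non-zero fixed vector. Hence $a=1$ and
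$\omega\in\SL_2(5)$. In this group $\omega$ is inverted by an element $j$ of
order $4$, and $j^2=-1$.
\end{proof}

\begin{theorem}\label{dim144}
Let $P$ be $P_{48p}$ or $P_{48n}$, with any structure as an $\M$-lattice. Then
the trace lattice of $P_b\otimes_{\Z[\alpha]}P$ is an even unimodular lattice
of dimension $144$ and minimum $12$. Its center density is $3^{72}$.
\end{theorem}

\begin{proof}
The lattice is even by Section \ref{prelim}, and has determinant $1$ by
\eqref{det}. Since $\mu(P)=3$, its Hermitian minimum is $6$ by Theorem
\ref{main}. So its minimum is $12$, and its center density is $(12/4)^{72}$.
\end{proof}

\subsection{Optimality of Theorems \ref{count} and \ref{main}.}

The conclusion of Theorem \ref{dim144} depends on the Hermitian structure and
not only on the underlying Euclidean lattice. To see this we use a theorem of
Venkov \cite{Venkov}.

\medskip
{\bf Fact 2:} The minimal vectors of an extremal even unimodular lattice of
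dimension $48$ form a spherical $11$-design. That is, a polynomial of degree
$\le11$ has the same average on them as on the sphere $v\cdot v=6$.

\begin{prop}\label{seven}
Let $\zeta$ be an automorphism of order $7$ of $P=P_{48n}$ as in Fact
{\rm 1(b)}, and give $P$ the Hermitian structure
$\alpha:=-(\zeta+\zeta^2+\zeta^4)$. Then $\mu(P_b\otimes_{\Z[\alpha]}P)=5$.
\end{prop}

\begin{proof}
The lattice $P$ is a module over the ring $\Z[\zeta]$ of seventh cyclotomic
integers, and $\beta=-(\zeta^3+\zeta^5+\zeta^6)$. Put $b:=\zeta^4+\zeta^6$ and
$c:=\zeta^3+\zeta^4+\zeta^5$. Then
$$b-1=-\zeta\beta-2,\qquad c-b=-\beta-2\zeta^6,\qquad
1+b+c=\alpha+2\zeta^4,$$
so $z_v:=(v,bv,cv)$ lies in $R$ for every $v\in P$. Moreover
$1+b\overline b+c\overline c=4-2(\zeta^3+\zeta^{-3})$. For a minimal vector $v$
this gives
$$Q(z_v)=6-a(v),\qquad\text{where } a(v):=v\cdot\zeta^3v\in\Z .$$
Theorem \ref{count} gives $\mu(R)\ge5$ and hence $a(v)\le1$. Since
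$v+\zeta^3v\ne0$, we also have $a(v)\ge-3$. It remains to show that the value
$1$ occurs, for which it suffices that the polynomial $f:=a(a+1)(a+2)(a+3)$ of
degree $8$ has non-zero average on the minimal vectors. By Fact 2 we may
average over the sphere $v\cdot v=6$ instead.

On this sphere $y:=a+1$ equals $v\cdot Av$, where
$A:=\frac12(\zeta^3+\zeta^{-3})+\frac16$. The eigenvalues of $A$ are
$\cos(2\pi k/7)+\frac16$ for $k=1,2,3$, each with multiplicity $16$, so
$$\tr A=0,\qquad\tr A^2=\tfrac{56}{3},\qquad\tr A^3=\tfrac{14}{9},\qquad
\tr A^4=\tfrac{98}{9}.$$
The usual formulas for the spherical moments of a traceless quadratic form give
$\langle y\rangle=0$ and
\begin{gather*}
\langle y^2\rangle=\frac{6^2\cdot2\tr A^2}{48\cdot50}=\frac{14}{25},\qquad
\langle y^3\rangle=\frac{6^3\cdot8\tr A^3}{48\cdot50\cdot52}=\frac{7}{325},\\
\langle y^4\rangle=
\frac{6^4\bigl(12(\tr A^2)^2+48\tr A^4\bigr)}{48\cdot50\cdot52\cdot54}
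=\frac{294}{325}.
\end{gather*}
As $f=y^4+2y^3-y^2-2y$, its average is $\frac{126}{325}\ne0$.
\end{proof}

\begin{cor}\label{sharp}
Let $m\ge2$. The least value of $\mu(P_b\otimes_{\Z[\alpha]}P)$ is
\begin{itemize}
\item[(a)] $\lceil3m/2\rceil$, as $P$ runs through the even Hermitian lattices
with $\mu(P)=m$;
\item[(b)] $3\lceil m/2\rceil$, as $P$ runs through the $\M$-lattices with
$\mu(P)=m$.
\end{itemize}
\end{cor}

\begin{proof}
The lower bounds are Theorems \ref{count} and \ref{main}.

(a) By \eqref{rep} it suffices to show that $B_m$ is even with $\mu(B_m)=m$,
and to take $P=B_m$. This is clear for even $m$. By Proposition \ref{seven} and
Theorem \ref{count}, the lattice $B_3$ embeds into $P_{48n}$, so it is even and
$\mu(B_3)\ge3$. For odd $m$ the form of $B_m$ is the form of $B_3$ plus
$(m-3)/2$ times the form of $B_2$. Hence $B_m$ is even and $\mu(B_m)\ge m$,
with equality because $Q(f_1)=m$.

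(b) With $\alpha$ acting by right multiplication, $(\M,N)$ is an even Hermitian
lattice of Hermitian minimum $1$. By Section \ref{prelim} and Theorem
\ref{count}, the lattice $K:=\M\otimes_{\Z[\alpha]}P_b$ is even with
$\mu(K)=2$. Left multiplication makes $K$ into an $\M$-lattice, and
$1\otimes P_b\cong B_2$ is a Hermitian sublattice for this structure. Put
$k:=\lceil m/2\rceil$. Then $P:=(K,kQ)\perp(\M,mN)$ is an $\M$-lattice with
$\mu(P)=m$ that contains $B_{2k}$. By \eqref{rep} there is a vector of norm
$3k$ in $P_b\otimes P$.
\end{proof}

\begin{remark}
By Theorem \ref{count} and Corollary \ref{sharp}(b), tensoring with $P_b$
doubles the minimum of \textit{every} $\M$-lattice with $\mu(P)=m$ if and only
if $m=1$ or $m=3$. The first case contains the classical construction of the
Leech lattice from $E_8$, and the second gives Theorem \ref{dim144}. For $m=2$,
as in \cite{CN}, and for $m\ge4$, the answer requires more information about
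$P$. In particular we do not decide whether some Hermitian structure on an
extremal lattice of dimension $72$ leads to minimum $16$ in dimension $216$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BI} A. Bishnoi, F. Ihringer,
\textit{Some non-existence results for distance-$j$ ovoids in small generalized
polygons}, arXiv:1606.07288.

\bibitem{Chen} H. Chen,
\textit{New lattice sphere packings denser than Mordell--Weil lattices},
arXiv:1110.1950.

\bibitem{Cohen} A. M. Cohen,
\textit{Finite quaternionic reflection groups},
J. Algebra \textbf{64} (1980), 293--324.

\bibitem{CS} J. H. Conway, N. J. A. Sloane,
\textit{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem{coul} R. Coulangeon,
\textit{Tensor products of Hermitian lattices},
Acta Arith. \textbf{92} (2000), 115--130.

\bibitem{CN} R. Coulangeon, G. Nebe,
\textit{The unreasonable effectiveness of the tensor product},
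arXiv:1201.1832.

\bibitem{Griess} R. L. Griess, Jr.,
\textit{Rank $72$ high minimum norm lattices},
J. Number Theory \textbf{130} (2010), 1512--1519.

\bibitem{LS} J. Leech, N. J. A. Sloane,
\textit{Sphere packings and error-correcting codes},
Canad. J. Math. \textbf{23} (1971), 718--745.

\bibitem{LM} J. Lepowsky, A. Meurman,
\textit{An $E_8$-approach to the Leech lattice and the Conway group},
J. Algebra \textbf{77} (1982), 484--504.

\bibitem{MH} J. Milnor, D. Husemoller,
\textit{Symmetric bilinear forms}, Springer, 1973.

\bibitem{cycloquat} G. Nebe,
\textit{Some cyclo-quaternionic lattices},
J. Algebra \textbf{199} (1998), 472--498.

\bibitem{dim72} G. Nebe,
\textit{An even unimodular $72$-dimensional lattice of minimum $8$},
J. Reine Angew. Math. \textbf{673} (2012), 237--247.

\bibitem{aut} G. Nebe,
\textit{On automorphisms of extremal even unimodular lattices},
Int. J. Number Theory \textbf{9} (2013), 1933--1959; arXiv:1212.0865.

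\bibitem{NP} G. Nebe, R. Parker,
\textit{On extremal even unimodular $72$-dimensional lattices},
Math. Comp. \textbf{83} (2014), 1489--1494.

\bibitem{Queb} H.-G. Quebbemann,
\textit{A construction of integral lattices},
Mathematika \textbf{31} (1984), 137--140.

\bibitem{Sak} R. Sakamoto,
\textit{Two extremal even unimodular lattices of rank $88$},
arXiv:2609.15633.

\bibitem{Shioda} T. Shioda,
\textit{Mordell--Weil lattices and sphere packings},
Amer. J. Math. \textbf{113} (1991), 931--948.

\bibitem{Venkov} B. B. Venkov,
\textit{On even unimodular extremal lattices},
Proc. Steklov Inst. Math. \textbf{165} (1985), 47--52.

\end{thebibliography}

\end{document}
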